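\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]

\newcommand{\rn}[1]{\mathbb{R}^{#1}}
\newcommand{\ep}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ar}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\sem}{\setminus}

\begin{document}
\title[Gradient bounds by a log-concave weight]{Gradient bounds for $p$-harmonic Neumann systems in a convex domain by means of a log-concave weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $\Om\subset\rn{n}$ is a bounded convex domain, $1<p<\infty$, and $u=(u^1,\dots,u^N)$ satisfies
\[ \nabla\cdot(|\nabla u|^{p-2}\nabla u)=0 \mbox{ in } \Om\cap B(\hat x,4r), \]
weakly, with zero Neumann data on $\ar\Om\cap B(\hat x,4r)$. We give an elementary proof of the theorem of Banerjee and Lewis that $|\nabla u|$ is bounded in $\Om\cap B(\hat x,r)$. The boundary condition is traded for the weight $\exp(-\kappa\,\mathrm{dist}(x,\Om)^2)$, so that the main estimate becomes an interior one. No smoothing of $\Om$, boundary identity, or $C^{1,\alpha}$ or Schauder theory is needed.
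\end{abstract}
\maketitle

\section{Introduction}

We write $\lan\cdot,\cdot\ran$ and $|\cdot|$ for the inner product and norm of any Euclidean space, and $B(x,\rho)$ for the open ball in $\rn{n}$ with center $x$ and radius $\rho$. A measurable set $E$ has Lebesgue measure $|E|$ and characteristic function $\chi_E$, and $t_+=\max(t,0)$. The gradient of a map into $\rn{N}$ is regarded as a vector in $\rn{nN}$, and the same symbols $L^q$, $W^{1,q}$ serve for scalar and vector valued functions. We put $\ar_i=\ar/\ar x_i$ and sum repeated indices $i,k$ from $1$ to $n$.

Fix a bounded convex domain $\Om\subset\rn{n}$, a point $\hat x\in\overline\Om$, and numbers $r>0$, $1<p<\infty$. Our standing hypothesis is that $u\in W^{1,p}(\Om\cap B(\hat x,4r))$ takes values in $\rn{N}$ and that
\begin{equation}\tag{1.0}
\int_{\Om\cap B(\hat x,4r)}|\nabla u|^{p-2}\lan\nabla u,\nabla\phi\ran\,dx=0
\end{equation}
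for each $\rn{N}$ valued $\phi\in W^{1,p}(\Om\cap B(\hat x,4r))$ which is zero off a compact subset of $B(\hat x,4r)$. The purpose of this note is to give a simpler proof of the following result of Banerjee and Lewis [BL, Theorem 1.1].

\begin{thrm}
Under these hypotheses,
\[ \operatorname*{ess\,sup}_{\Om\cap B(\hat x,r)}|\nabla u|^p\le C\,r^{-n}\int_{\Om\cap B(\hat x,4r)}|\nabla u|^p\,dx, \]
where $C$ is determined by $n$, $p$, and $r^n/|\Om\cap B(\hat x,r)|$.
\end{thrm}

In [BL] the bound is stated at every $y\in\Om\cap B(\hat x,r)$, with $\nabla u$ understood as the representative which is continuous in this open set (see [U], [T]). That is the same statement, and continuity plays no part in our proof.

Global gradient bounds for Neumann problems in convex domains were obtained by level set methods in [M] and [CM]. The simplest earlier proof of Theorem 1.1 known to us is the one in [BL]. There $\Om$ is approximated by smooth convex domains, and the solutions of a regularized problem are shown to be smooth up to the boundary. This step needs special coordinates, a reflection, the $C^{1,\alpha}$ theory of [T], and Schauder estimates. An identity from [G] then gives the sign of a boundary integral, and Moser iteration follows. The same identity underlies later work on Dirichlet data, such as [BDMS], [DP], [S].

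We instead minimize over a full ball, with a weight $e^{-V}$ which equals $1$ in $\Om$ and decays rapidly outside. No integral over $\ar\Om$ occurs, and the sign we need comes from $\nabla^2V\ge0$. The only regularity required of the minimizers is interior $W^{2,2}$ regularity, which is proved in a few lines in the appendix. Weighted Sobolev inequalities are avoided by passing to the limit in a Caccioppoli inequality first and iterating afterwards, on $u$ itself.

The separate devices are known. Penalization by the squared distance in a log-concave weight was used for $W^{2,2}$ estimates in linear Neumann problems by Da Prato and Lunardi [DL]; see also [CF] and the references there. The role of $\nabla^2V$ is that of the Bakry--\'Emery curvature [BE]. Second order estimates for scalar $p$-Laplace equations with log-concave weights are proved in [ACP], by approximation of the domain and Reilly's identity. The algebra in (2.8) and (2.9) goes back to Uhlenbeck [U] and is also used in [BL]. Approximation by integrands of quadratic growth is standard, and the final iteration is De Giorgi's [D]. Our contribution is to combine these so that the regularity theory drops out.

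\section{Proof of Theorem 1.1}

After a translation and a dilation we have $\hat x=0$ and $r=1$. Set
\[ \Om_\rho=\Om\cap B(0,\rho),\qquad B=B(0,3),\qquad D=\Om_3,\qquad U=|\nabla u|^{p/2}. \]
Constants $c$ depend only on $p$, while constants $C$ may also depend on $n$ and $|\Om_1|$. Let $t>0$, and let $\eta\ge0$ be Lipschitz with compact support in $B$. Our main task is to show that $\eta(U-t)_+\in W^{1,2}(D)$ and
\begin{equation}\tag{2.0}
\int_D|\nabla(\eta(U-t)_+)|^2\,dx\le c\int_D(U-t)_+^2|\nabla\eta|^2\,dx.
\end{equation}
We shall use the Sobolev--Poincar\'e inequality in the form given by [GT, Lemmas 7.12 and 7.16]. If $K\subset B(0,R)$ is a convex domain, $f\in W^{1,1}(K)$ has mean value $f_K$, and $1\le\sigma\le q<\infty$ with $1/\sigma-1/q<1/n$, then
\begin{equation}\tag{2.1}
\|f-f_K\|_{L^q(K)}\le \gamma(n,\sigma,q,R)\,|K|^{-1}\|\nabla f\|_{L^\sigma(K)}.
\end{equation}

\medskip
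We first describe the approximating problems. For $0<\ep<1$ and $\kappa>0$ define
\begin{equation}\tag{2.2}
\begin{gathered}
a(s)=p\,\bigl(\min\{\max\{s,\ep\},1/\ep\}\bigr)^{p-2},\qquad F(s)=\int_0^s a(\tau)\tau\,d\tau,\\
V(x)=\kappa\,\mathrm{dist}(x,\Om)^2,\qquad w=e^{-V}.
\end{gathered}
\end{equation}
Since $\Om$ is convex, so is $V$. Moreover $\nabla V(x)=2\kappa(x-Px)$ is Lipschitz, $P$ being the nearest point projection onto $\overline\Om$. Thus $\nabla^2V$ is bounded and nonnegative definite almost everywhere.

The function $a$ lies between two positive constants. With $a'=0$ at the two corners, $\theta(s)=sa'(s)/a(s)$ takes only the values $0$ and $p-2$. Hence
\[ \lambda:=\min(1,p-1)\le 1+\theta\le\max(1,p-1)=:\Lambda. \]
As $F''=(1+\theta)a$, the function $F$ is convex, increasing, and comparable to $s^2$. Also
\begin{equation}\tag{2.3}
\begin{array}{lll}
(a)& a(s)s^2\le2\Lambda F(s)&\mbox{for } s\ge0,\\[2pt]
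(b)& |F(s)-s^p|\le p\,\ep^p&\mbox{for } 0\le s\le1/\ep,\\[2pt]
(c)& s\le c\,\ep^{p-1}F(s)&\mbox{for } s\ge1/\ep.
\end{array}
\end{equation}
Indeed, $(a)$ follows by integrating $(as^2)'=(2+\theta)F'$. For $(b)$, both $F(s)$ and $s^p$ lie in $[0,p\ep^p]$ when $s\le\ep$, and their difference is constant on $[\ep,1/\ep]$. Finally $(c)$ follows from $(a)$, since $a(s)s\ge p\,\ep^{1-p}$ when $s\ge1/\ep$.

Given a smooth $g:\rn{n}\to\rn{N}$, the direct method provides a minimizer $v$ of $\int_BF(|\nabla v|)\,w\,dx$ in $g+W^{1,2}_0(B)$. Write
\[ h=|\nabla v|,\qquad Z=F(h)^{1/2},\qquad A_i=a(h)\,\ar_iv,\qquad \psi=\eta^2(1-t/Z)_+, \]
with $\psi=0$ where $Z=0$. The Euler equation is
\begin{equation}\tag{2.4}
\int_B\lan A_i,\ar_i\phi\ran\,w\,dx=0\quad\mbox{for all }\phi\in W^{1,2}_0(B).
\end{equation}
This system is uniformly elliptic, so difference quotients give
\begin{equation}\tag{2.5}
\nabla v,\ h,\ Z,\ A_i,\ \psi,\ \psi\,\ar_kv\ \in W^{1,2}_{\rm loc}(B),
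\end{equation}
with derivatives given by the usual rules. The details are in the appendix.

\medskip
Next we prove a weighted form of (2.0) for $Z$. If $\phi\in C_0^\infty(B)$, then
\[ w\,\ar_i(\ar_k\phi-\phi\,\ar_kV)=\ar_k(w\,\ar_i\phi)-w\,\phi\,\ar_i\ar_kV. \]
Testing (2.4) with $\ar_k\phi-\phi\,\ar_kV$ and integrating by parts therefore yields
\begin{equation}\tag{2.6}
\int_B\lan\ar_kA_i,\ar_i\phi\ran\,w\,dx=-\int_B\ar_i\ar_kV\,\lan A_i,\phi\ran\,w\,dx.
\end{equation}
By (2.5) and density we may take $\phi=\psi\,\ar_kv$ in (2.6) and sum over $k$. Convexity of $V$ gives
\[ \ar_i\ar_kV\,\lan A_i,\ar_kv\ran=a(h)\sum_{l=1}^N\lan\nabla^2V\,\nabla v^l,\nabla v^l\ran\ge0, \]
and consequently
\begin{equation}\tag{2.7}
\int_B\Bigl(\psi\,\lan\ar_kA_i,\ar_i\ar_kv\ran+\ar_i\psi\,\lan\ar_kA_i,\ar_kv\ran\Bigr)\,w\,dx\le0.
\end{equation}
The integrand is zero almost everywhere on $\{Z\le t\}$. On $\{Z>t\}$ we have $h>0$ and, with $a,\theta$ evaluated at $h$,
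\[ \ar_kA_i=a\Bigl(\ar_i\ar_kv+\theta\,\frac{\ar_kh}{h}\,\ar_iv\Bigr),\qquad
h\,\ar_kh=\lan\ar_iv,\ar_i\ar_kv\ran,\qquad 2Z\,\nabla Z=ah\,\nabla h. \]
The second formula gives $|\nabla h|\le|\nabla^2v|$. The third and $(2.3)(a)$ give $2|\nabla Z|^2\le\Lambda a|\nabla h|^2$. It follows that
\begin{equation}\tag{2.8}
\lan\ar_kA_i,\ar_i\ar_kv\ran=a\bigl(|\nabla^2v|^2+\theta|\nabla h|^2\bigr)\ge\lambda a|\nabla h|^2\ge\frac{2\lambda}{\Lambda}|\nabla Z|^2
\end{equation}
and
\begin{equation}\tag{2.9}
\lan\ar_kA_i,\ar_kv\ran=2Z\,M_{ik}\,\ar_kZ,\qquad\mbox{where } M_{ik}=\delta_{ik}+\theta\,\frac{\lan\ar_iv,\ar_kv\ran}{h^2}.
\end{equation}
The matrix multiplying $\theta$ is symmetric and nonnegative definite with trace $1$, so the eigenvalues of $(M_{ik})$ lie in $[\lambda,\Lambda]$. On the same set,
\[ Z\,\nabla\psi=\eta^2\,\frac tZ\,\nabla Z+2\eta\,(Z-t)\nabla\eta. \]
Hence the expression in parentheses in (2.7) is there at least
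\[ \frac{2\lambda}{\Lambda}\,\eta^2\Bigl(1-\frac tZ\Bigr)|\nabla Z|^2+2\lambda\,\eta^2\,\frac tZ\,|\nabla Z|^2-4\Lambda\,\eta\,(Z-t)|\nabla\eta||\nabla Z|. \]
The first two terms add up to at least $(2\lambda/\Lambda)\eta^2|\nabla Z|^2$. So (2.7) and the Schwarz inequality show that
\[ \int_B\eta^2|\nabla(Z-t)_+|^2\,w\,dx\le\frac{4\Lambda^4}{\lambda^2}\int_B(Z-t)_+^2|\nabla\eta|^2\,w\,dx. \]
Since $w=1$ on $D$, we conclude that
\begin{equation}\tag{2.10}
\int_D|\nabla(\eta(Z-t)_+)|^2dx\le c\int_D(Z-t)_+^2|\nabla\eta|^2dx+c\int_{B\sem D}Z^2|\nabla\eta|^2\,w\,dx.
\end{equation}

\medskip
We now pass to the limit. As $D$ is convex, there are smooth maps $g_j:\rn{n}\to\rn{N}$ with $g_j\to u$ in $W^{1,p}(D)$. Choose $\ep_j<1/j$ so that $|\nabla g_j|\le1/\ep_j$ on $B$. Then choose $\kappa_j$ so large that
\[ \int_{B\sem D}F_j(|\nabla g_j|)\,w_j\,dx\le1/j, \]
which is possible by dominated convergence because $|\ar\Om|=0$. Here and below the index $j$ marks the objects built from $g_j,\ep_j,\kappa_j$. Comparing $v_j$ with $g_j$ and using $(2.3)(b)$, we get
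\[ \int_BZ_j^2\,w_j\,dx\le\int_D|\nabla g_j|^p\,dx+p\,\ep_j^p|D|+1/j. \]
Let $E_j=\{x\in D:h_j(x)\le1/\ep_j\}$ and $\xi_j=\chi_{E_j}\nabla v_j$. A second use of $(2.3)(b)$ gives
\begin{equation}\tag{2.11}
\limsup_{j\to\infty}\Bigl(\int_D|\xi_j|^p\,dx+\int_{B\sem E_j}Z_j^2\,w_j\,dx\Bigr)\le\int_D|\nabla u|^p\,dx.
\end{equation}
Along a subsequence, $\xi_j$ converges weakly in $L^p(D)$ to some $\xi$. By $(2.3)(c)$ and (2.11), $\nabla v_j-\xi_j\to0$ in $L^1(D)$.

To identify $\xi$, extend $\phi_j=v_j-g_j\in W_0^{1,2}(B)$ by zero. Then $\nabla\phi_j$ converges weakly in $L^1(\Om_4)$ to $\chi_D(\xi-\nabla u)$. By (2.1) and Rellich's theorem, a subsequence of $\phi_j-(\phi_j)_{\Om_4}$ converges in $L^1(\Om_4)$ to a map $\phi$ with $\nabla\phi=\chi_D(\xi-\nabla u)$. By (2.1) again, $\phi\in W^{1,p}(\Om_4)$. Each member of this subsequence is constant on $\Om_4\sem B$, so the same holds for $\phi$. After subtraction of that constant, $\phi$ is admissible in (1.0). Thus
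\[ \int_D|\nabla u|^{p-2}\lan\nabla u,\xi-\nabla u\ran\,dx=0. \]
By strict convexity of $|\cdot|^p$, this implies $\int_D|\xi|^pdx\ge\int_D|\nabla u|^pdx$, with equality only if $\xi=\nabla u$. In view of (2.11) and weak lower semicontinuity, we must have
\[ \xi=\nabla u,\qquad \|\xi_j\|_{L^p(D)}\to\|\nabla u\|_{L^p(D)},\qquad \int_{B\sem E_j}Z_j^2\,w_j\,dx\to0. \]
Since $L^p$ is uniformly convex, $\xi_j\to\nabla u$ strongly in $L^p(D)$. Together with $(2.3)(b)$, these facts show that $Z_j^2\to U^2$ in $L^1(D)$. As $|Z_j-U|^2\le|Z_j^2-U^2|$, we obtain
\begin{equation}\tag{2.12}
Z_j\to U\mbox{ in }L^2(D),\qquad\int_{B\sem D}Z_j^2\,w_j\,dx\to0.
\end{equation}
So the right side of (2.10) tends to the right side of (2.0), while $\eta(Z_j-t)_+\to\eta(U-t)_+$ in $L^2(D)$. Weak compactness in $W^{1,2}(D)$ and lower semicontinuity now give (2.0).

\medskip
It remains to iterate. Let $q=2+2/n$ and $\alpha=1-2/q$. From (2.1) and $|D|\ge|\Om_1|$ we have
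\begin{equation}\tag{2.13}
\|f\|_{L^q(D)}^2\le C\int_D(|\nabla f|^2+f^2)\,dx\quad\mbox{for }f\in W^{1,2}(D).
\end{equation}
For $T>0$ and $m=0,1,\dots$ put
\[ \rho_m=1+2^{-m},\qquad t_m=(1-2^{-m})T,\qquad Y_m=\int_{\Om_{\rho_m}}(U-t_m)_+^2\,dx. \]
The number $Y_0=\int_{\Om_2}|\nabla u|^pdx$ does not depend on $T$, and we may suppose it is positive. Take $0\le\eta\le1$ with $\eta=1$ on $B(0,\rho_{m+1})$, $\eta=0$ off $B(0,\rho_m)$, and $|\nabla\eta|\le2^{m+1}$. Let $f=\eta(U-t_{m+1})_+$ on $D$. Then $\|f\|^2_{L^q(D)}\le C4^mY_m$ by (2.0) and (2.13), and $|\{f>0\}|\le4^{m+1}T^{-2}Y_m$ by Chebyshev's inequality. H\"older's inequality gives
\begin{equation}\tag{2.14}
Y_{m+1}\le\|f\|_{L^q(D)}^2\,|\{f>0\}|^\alpha\le C_1\,16^m\,(Y_m/T^2)^\alpha\,Y_m,
\end{equation}
where $C_1$ depends only on $n,p,|\Om_1|$. Set $\beta=16^{-1/\alpha}$ and fix $T$ by $T^2=(C_1/\beta)^{1/\alpha}Y_0$. By induction, (2.14) yields $Y_m\le\beta^mY_0$ for all $m$. Hence $U\le T$ almost everywhere in $\Om_1$, that is,
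\[ \operatorname*{ess\,sup}_{\Om_1}|\nabla u|^p\le(C_1/\beta)^{1/\alpha}\int_{\Om_2}|\nabla u|^p\,dx. \]
This proves Theorem 1.1. $\Box$

\section{Appendix: Proof of (2.5)}

In this section $\ep,\kappa,g$ are fixed. Let $\mathcal A(\xi)=a(|\xi|)\xi$ for $\xi\in\rn{nN}$. Off the spheres $|\xi|=\ep$ and $|\xi|=1/\ep$, the Jacobian matrix of $\mathcal A$ is symmetric with eigenvalues among $a$ and $(1+\theta)a$. So $\mathcal A$ is Lipschitz, and $\lan\mathcal A(\xi)-\mathcal A(\xi'),\xi-\xi'\ran\ge\mu|\xi-\xi'|^2$ for some $\mu>0$.

Let $\zeta\in C_0^\infty(B)$, let $e$ be a coordinate vector, and for small $\delta\ne0$ put $\Delta_\delta f=(f(\cdot+\delta e)-f)/\delta$. The choice $\phi=\Delta_{-\delta}(\zeta^2\Delta_\delta v)$ in (2.4) gives
\begin{equation}\tag{3.1}
\int_B\bigl\lan w(\cdot+\delta e)\,\Delta_\delta\mathcal A(\nabla v)+(\Delta_\delta w)\,\mathcal A(\nabla v),\ \nabla(\zeta^2\Delta_\delta v)\bigr\ran\,dx=0.
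\end{equation}
Write $X=\|\zeta\,\Delta_\delta\nabla v\|_{L^2(B)}$ and $G=\|\nabla v\|_{L^2(B)}$. On $B$ the weight $w$ is Lipschitz and has a positive lower bound, and $\|\Delta_\delta v\|_{L^2(\mathrm{supp}\,\zeta)}\le G$. Therefore (3.1) implies $X^2\le L(XG+G^2)$ with $L$ independent of $\delta$. Thus $X$ stays bounded as $\delta\to0$, and $\nabla v\in W^{1,2}_{\rm loc}(B)$. Hence also $h\in W^{1,2}_{\rm loc}(B)$.

The functions $\sqrt F$, $a$, and $b=(1-t/\sqrt F)_+$ are piecewise $C^1$. By $(2.3)(a)$ and the definition of $\theta$,
\[ |(\sqrt F)'|^2\le\Lambda a/2,\qquad |sa'(s)|\le|p-2|\,a(s),\qquad |sb'(s)|\le\Lambda. \]
As $a$ and $b$ are bounded, and constant near $0$, all three functions are Lipschitz. The chain rule [GT, Theorem 7.8] therefore applies to $Z$, $a(h)$, and $b(h)$. By the product rule and the last display, the gradients of $a(h)\,\ar_iv$ and $b(h)\,\ar_kv$ are bounded by a constant times $|\nabla^2v|$. Since $\psi=\eta^2b(h)$, this establishes (2.5).

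\medskip
\noindent\emph{Remark: The constant in Theorem 1.1 depends on $\Om$ only through (2.13), and this dependence can be made explicit. By John's theorem [J] there is an affine bijection $S$ with $B(0,1)\subset S^{-1}(D)\subset B(0,n)$. Its linear part has norm at most $3$, because $D\subset B(0,3)$. Applying (2.1) to $f\circ S$, we get (2.13) for the measure $dx/|D|$, with a constant depending only on $n$. Running the iteration with this measure shows that one may take $C=\gamma(n,p)\,r^n/|\Om\cap B(\hat x,r)|$.}

\end{document}
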